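\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the modular induction theorem in Springer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

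\section{Introduction}

Let $G$ be a connected complex reductive group with Weyl group $W$. The Springer fiber $F_\nu$ of a unipotent element $\nu$ is the variety of Borel subgroups containing $\nu$, and $W$ acts on its cohomology with coefficients in any ring. An induction theorem computes this representation, at the cost of its grading, from the Springer fiber of $\nu$ in a subgroup. In characteristic zero the basic result is due to Alvis and Lusztig \cite{AL,Lu04}. Treumann \cite{Tre} gave a topological proof of it and found an analogue in characteristic $p$, where the subgroup need not be a Levi.

This paper gives a short proof of Treumann's theorem. Its tools are the Borel spectral sequence, Poincar\'e duality, the Jacobson--Morozov theorem and the basic structure theory of reductive groups.

\subsection{Rossmann's maps and a count of Betti numbers}
Suppose that $g$ has prime order $p$ and commutes with $\nu$. Smith theory compares the mod $p$ cohomology of $F_\nu$ with that of the fixed locus $F_\nu^g$, which is a disjoint union of Springer fibers for the centralizer of $g$. To get an induction theorem one must show that the comparison respects $W$, and that it loses nothing.

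For the first point, \cite{Tre} builds an equivariant Milnor fibration from Thom's two isotopy lemmas, and then carries out equivariant localization in local systems on its base. For the second, it invokes the vanishing of the odd cohomology of $F_\nu$, a theorem of De Concini, Lusztig and Procesi \cite{DLP} whose proof is case by case, and deduces that a direct image complex is formal.

We use none of this. The action of $W$ is given by a one-line formula for maps between neighborhoods of $F_\nu$, and these maps visibly commute with $g$. Equivariant cohomology in a single large degree then filters $H^*(F_\nu^g)$ by $W$-modules whose layers are subquotients of the $H^k(F_\nu)$. What remains is an inequality between two total Betti numbers, in which $W$ plays no part, and we prove it uniformly in $G$.

The ingredients have a history. The formula is the group version of one due to Rossmann \cite{Ro91,Ro95}, and the shifts that enter it also appear in \cite[\S3]{Tre}. The idea of applying $\bbZ/p$-equivariant cohomology to this problem is Treumann's. The filtration is classical; see \cite{Br,Pu}. The inequality combines the observation of \cite[\S3]{DLP} that $F_\nu$ meets certain parabolic orbits in smooth varieties with Frankel's device \cite{Fr} of playing a Morse inequality against the Smith--Floyd inequality \cite{Fl}. What is offered here is the way these are put together.

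\subsection{Induction theorems}
We add a subscript to $W$ and $F_\nu$ when the group needs to be named. The statement in characteristic zero is as follows.

\begin{theorem}[Alvis--Lusztig]
\label{thm:AL}
Let $L\subset G$ be a Levi subgroup containing $\nu$. Then $\Ind_{W_L}^{W_G}H^*(F_{\nu,L};\bbQ)$ has a filtration by $W_G$-submodules with $\gr^k\cong H^k(F_{\nu,G};\bbQ)$ for all $k$.
\end{theorem}

Carrell \cite{Ca} has given an elementary proof under extra hypotheses, which hold in type $A$, and Trinh \cite{Tri} has refined the statement to take component groups into account. Both work in characteristic zero. We will deduce Theorem \ref{thm:AL} from the modular theorem, which is our main concern.

\begin{theorem}[Treumann]
\label{thm:main}
Let $g$ be an element of prime order $p$ in the identity component of the centralizer of $\nu$. Let $Z$ be the identity component of the centralizer of $g$. Then
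$$\Ind_{W_Z}^{W_G}H^*(F_{\nu,Z};\bbF_p)$$
has a filtration by $W_G$-submodules with $\gr^k\cong H^k(F_{\nu,G};\bbF_p)$ as $W_G$-modules for all $k$.
\end{theorem}

This is \cite[Theorem 1.2]{Tre}, except that the centralizer of $g$ is assumed there to be connected. The proof below does not need that assumption.

\section{Notation}

Fix a unipotent element $\nu$ and an element $g$ of finite order commuting with it. Let $\Gamma$ be the group generated by $g$. Groups act on $G$ and on its Borel subgroups by conjugation.

\begin{enumerate}
\item[$\bullet$] $K$ is a maximal compact subgroup of $G$ containing $g$. We take a maximal torus of $K$ containing $g$, write $T$ for its complexification, and fix a Borel subgroup $B_0\supset T$. Then $W=N_G(T)/T$, and $\dot w\in K$ denotes a representative of $w\in W$.
\item[$\bullet$] $Z$ is the identity component of the centralizer of $g$. It is reductive, with maximal torus $T$ and maximal compact subgroup $K\cap Z$. It contains every unipotent element that commutes with $g$, since such an element lies on a one-parameter subgroup that commutes with $g$.
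\item[$\bullet$] $\cB$ is the variety of Borel subgroups. The group $K$ is transitive on it, and the stabilizer of $B_0$ is $K\cap T$.
\item[$\bullet$] $\tG=\{(x,B)\in G\times\cB\mid x\in B\}$. The proper map $q:\tG\to G$ sends $(x,B)$ to $x$. The map $\tilde f:\tG\to T$ sends $(x,yB_0y^{-1})$ to the image of $y^{-1}xy$ under the projection $B_0\to T$.
\item[$\bullet$] $\tN=\tilde f^{-1}(1)$ is the Springer resolution, and $F=F_\nu=q^{-1}(\nu)\subset\tN$. We also view $F$ as a subvariety of $\cB$.
\end{enumerate}

Let $T^\reg\subset T$ be the set where no root takes the value $1$, and put $\tG^\reg=\tilde f^{-1}(T^\reg)$. There is a standard isomorphism
$$G/T\times T^\reg\cong\tG^\reg,\qquad (yT,\lambda)\mapsto(y\lambda y^{-1},\,yB_0y^{-1}).$$
Through it $W$ acts on $\tG^\reg$, by the deck transformations
$$w(yT,\lambda)=(y\dot w^{-1}T,\,w\lambda).$$
These commute with $G$ and satisfy $q\circ w=q$ and $\tilde f\circ w=w\circ\tilde f$.

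Cohomology is singular cohomology. The coefficients are arbitrary in section \ref{sec:action}, and are $\bbF_p$ after that unless others are shown.

\section{The Weyl group near a unipotent element}
\label{sec:action}

For $\lambda\in T$ and $B=kB_0k^{-1}$ with $k\in K$, the element $\lambda_B=k\lambda k^{-1}$ of $B$ does not depend on the choice of $k$. The \emph{shifts}
$$\tau_\lambda(x,B)=(x\lambda_B,B)$$
form a continuous action of $T$ on $\tG$. They commute with $K$, and $\tau_\lambda$ multiplies $\tilde f$ by $\lambda$. So for $w\in W$ and $\lambda\in T^\reg$ we may define
$$a_{w,\lambda}=\tau_{w\lambda}^{-1}\circ w\circ\tau_\lambda:\ \tN\longrightarrow\tN .$$
These maps commute with $\Gamma\subset K$, depend continuously on $\lambda$, and satisfy
\begin{equation}
\label{eq:cocycle}
a_{v,w\lambda}\circ a_{w,\lambda}=a_{vw,\lambda},\qquad a_{1,\lambda}=\mathrm{id}.
\end{equation}

\subsection{The action on cohomology}
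Give $G$ a Riemannian metric invariant under left translation by $G$ and right translation by $K$, with distance $d$. For small $\epsilon>0$ put
\begin{align*}
C(\epsilon)&=\{(x,B)\in\tN\mid d(x,\nu)<\epsilon\},\\
\Lambda(\epsilon)&=\{\exp\xi\mid \xi\in\Lie T,\ |\xi|<\epsilon,\ \alpha(\xi)\neq0\text{ for every root }\alpha\}.
\end{align*}
The $C(\epsilon)$ are $\Gamma$-stable, and they form a basis of neighborhoods of $F$ in $\tN$ because $q$ is proper. The set $\Lambda(\epsilon)\subset T^\reg$ is $W$-stable. It is path connected, being the image of a ball with finitely many complex hyperplanes removed.

If $\lambda\in\Lambda(\epsilon)$, then each of $\tau_\lambda$ and $\tau_{w\lambda}^{-1}$ moves the coordinate $x$ by less than $\epsilon$, and $w$ does not move it. Thus we have a $\Gamma$-map
$$a_{w,\lambda}:C(\epsilon)\to C(3\epsilon),$$
whose $\Gamma$-homotopy class does not depend on $\lambda\in\Lambda(\epsilon)$.

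\begin{proposition}
\label{prop:action}
Pullback by $a_{w^{-1},\lambda}$ defines actions of $W$ on $H^*(F)$, $H^*(F^\Gamma)$, $H^*_\Gamma(F)$ and $H^*_\Gamma(F^\Gamma)$, and on the Borel spectral sequence
$$E_2^{ik}=H^i(\Gamma;H^k(F))\Longrightarrow H_\Gamma^{i+k}(F).$$
Restriction to fixed points and the K\"unneth map for $H^*_\Gamma(F^\Gamma)=H^*(F^\Gamma\times B\Gamma)$ commute with these actions.
\end{proposition}

\begin{proof}
Let $\cH$ be a contravariant functor from $\Gamma$-spaces to abelian groups which is invariant under $\Gamma$-homotopy. The maps $a_{w^{-1},\lambda}^*:\cH(C(3\epsilon))\to\cH(C(\epsilon))$ do not depend on $\lambda\in\Lambda(\epsilon)$, so they are compatible with shrinking $\epsilon$. By \eqref{eq:cocycle} they define an action of $W$ on $\varinjlim_\epsilon\cH(C(\epsilon))$, and this action is natural in $\cH$.

It remains to see that the limit is $\cH(F)$ for the functors in the statement. The pairs $(\tN,F)$ and $(\tN^\Gamma,F^\Gamma)$ are triangulable, so $F$ and $F^\Gamma$ have arbitrarily small neighborhoods that deformation retract onto them. This settles the case of ordinary cohomology. Direct limits are exact and commute with $H^i(\Gamma;-)$. So the claim follows for the $E_2$ pages of the Borel spectral sequences of $F$ and $F^\Gamma$, and hence for their later pages and abutments.
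\end{proof}

\begin{remark}
\label{rem:compare}
Let us check that this is the usual Springer action on $H^*(F)$. Take $c\in H^*(F)$ and let $c'=w^{-1}\cdot c$ be its translate under the usual action. Represent both classes on $q^{-1}(U)$, for a suitable small neighborhood $U$ of $\nu$, and put $D_\lambda=q^{-1}(U)\cap\tilde f^{-1}(\lambda)$. For regular $\lambda$ near $1$ we have
\begin{equation}
\label{eq:usual}
c'|_{D_\lambda}=w^*(c|_{D_{w\lambda}}).
\end{equation}
In the monodromy construction used in \cite{Tre}, this is the definition of $c'$: the Milnor fibers are the $D_\lambda$, and their cohomology is identified with $H^*(F)$ by restriction from $q^{-1}(U)$. In the construction by intermediate extension \cite{Lu81,Ju}, it holds because the action on the direct image under $q$ extends the deck transformations.

Now pull \eqref{eq:usual} back along $\tau_\lambda:F\to D_\lambda$. Join $\lambda$ and $w\lambda$ to $1$ by short paths. These show that, as maps $F\to q^{-1}(U)$, the shift $\tau_\lambda$ is homotopic to the inclusion and $w\circ\tau_\lambda=\tau_{w\lambda}\circ a_{w,\lambda}$ is homotopic to $a_{w,\lambda}$. Hence $c'=a_{w,\lambda}^*c$, as required. The other common normalization of the action differs by the sign character, and twisting by sign commutes with induction.
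\end{remark}

\subsection{The fixed points}

\begin{proposition}
\label{prop:induced}
As a $W$-module, $H^*(F^\Gamma)\cong\Ind_{W_Z}^{W}H^*(F_{\nu,Z})$.
\end{proposition}

\begin{proof}
For $\sigma\in W$ let $\cB_\sigma$ be the $Z$-orbit of $\dot\sigma^{-1}B_0\dot\sigma$. A maximal torus containing $g$ lies in $Z$, and so is $Z$-conjugate to $T$. A Borel subgroup fixed by $g$ contains $g$, hence contains such a torus. Therefore $\cB^\Gamma$ is the union of the $\cB_\sigma$. The map $B\mapsto B\cap Z$ identifies each $\cB_\sigma$ with the flag variety of $Z$. So $\cB_\sigma$ is compact, and its $T$-fixed points form one $W_Z$-orbit. It follows that $\cB_\sigma=\cB_{\sigma'}$ exactly when $\sigma W_Z=\sigma'W_Z$. Accordingly $\tN^\Gamma$ is a disjoint union of open and closed pieces
$$\tN_\sigma=\{(x,B)\in\tN^\Gamma\mid B\in\cB_\sigma\},\qquad\sigma\in W/W_Z .$$

If a point $(yT,\lambda)$ of $\tG^\reg$ is fixed by $g$, then $g\in yTy^{-1}$, so $yT=z\dot\sigma^{-1}T$ for some $z\in Z$ and $\sigma\in W$. The Borel subgroup of this point lies in $\cB_\sigma$, and that of $w(yT,\lambda)$ lies in $\cB_{w\sigma}$. Shifts do not change the Borel subgroup, so $a_{w,\lambda}$ carries $\tN_\sigma$ into $\tN_{w\sigma}$. Hence $W$ permutes the summands of
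$$H^*(F^\Gamma)=\bigoplus_{\sigma\in W/W_Z}H^*(F\cap\tN_\sigma)$$
as it permutes the cosets. In other words $H^*(F^\Gamma)$ is induced from the $W_Z$-module $H^*(F\cap\tN_1)$.

Finally, $(x,B)\mapsto(x,B\cap Z)$ identifies $\{(x,B)\in\tG\mid x\in Z,\ B\in\cB_1\}$ with $\tilde Z$. It takes $\tN_1$ to the Springer resolution of $Z$, and $F\cap\tN_1$ to $F_{\nu,Z}$. It respects the shifts, because $K\cap Z$ is transitive on $\cB_1$, and it respects the action of $W_Z$ on $Z/T\times T^\reg$. So for $w\in W_Z$ it takes $a_{w,\lambda}$ to the corresponding map for $Z$.
\end{proof}

\section{Smith theory in a single degree}

From now on $g$ has prime order $p$. Write $b(X)=\sum_i\dim H^i(X;\bbF_p)$. The following lemma is classical \cite[Chapter VII, \S1]{Br}; we go through the proof in order to keep track of $W$.

\begin{lemma}
\label{lem:smith}
Let $\Gamma=\bbZ/p$ act algebraically on a projective variety $X$. Then $H^*(X^\Gamma)$ has a finite filtration in which $\gr^k$ is a subquotient of $H^k(X)$. In particular $b(X^\Gamma)\le b(X)$. For $X=F$, the filtration is by $W$-submodules, and $\gr^k$ is a subquotient of $H^k(F)$ as a $W$-module.
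\end{lemma}

\begin{proof}
Fix $n>2\dim_\bbC X$. Since $\Gamma$ acts freely away from $X^\Gamma$, the group $H^i_\Gamma(X,X^\Gamma)=H^i(X/\Gamma,X^\Gamma)$ vanishes for $i\ge n$. Every $H^j(B\Gamma;\bbF_p)$ with $j\ge0$ is one-dimensional; choose a generator of each. Then restriction and the K\"unneth formula give
$$H^n_\Gamma(X)\cong H^n_\Gamma(X^\Gamma)\cong\bigoplus_i H^i(X^\Gamma)\otimes H^{n-i}(B\Gamma)\cong H^*(X^\Gamma).$$
The Borel spectral sequence filters $H^n_\Gamma(X)$ with $\gr^k=E_\infty^{n-k,k}$, a subquotient of $H^{n-k}(\Gamma;H^k(X))$. That group is in turn a subquotient of $H^k(X)$, since it is computed by the periodic complex
$$H^k(X)\xrightarrow{\ g-1\ }H^k(X)\xrightarrow{\ 1+g+\dots+g^{p-1}\ }H^k(X)\xrightarrow{\ g-1\ }\cdots,$$
where $g$ is a generator of $\Gamma$. For $X=F$, every step commutes with $W$ by Proposition \ref{prop:action}.
\end{proof}

\section{The key inequality}

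\begin{lemma}
\label{lem:key}
If $g$ lies in the identity component of the centralizer of $\nu$, then $b(F)\le b(F^\Gamma)$.
\end{lemma}

\begin{proof}
We will find a cocharacter $\mu:\bbC^*\to G$ preserving $F$ whose fixed locus satisfies
$$b(F)\le b(F^\mu)\le b(F^\Gamma).$$
Put $e=\log\nu\in\fg=\Lie G$, so that $F=\{B\mid e\in\Lie B\}$, and put $\zeta_r=\exp(2\pi\sqrt{-1}/p^r)$.

\emph{Step 1: the cocharacter.}
A semisimple element of a connected linear algebraic group lies in a torus \cite[11.10]{Bo}. So $g$ lies in a torus centralizing $e$, and $g=\gamma(\zeta_1)$ for some cocharacter $\gamma$ of that torus. The centralizer of $\gamma$ is reductive. By the Jacobson--Morozov theorem it receives a homomorphism from $SL_2(\bbC)$ whose derivative sends $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $e$; we take the trivial one if $e=0$. Let $h(t)$ be the image of $\mathrm{diag}(t,t^{-1})$, and let $\fg_{i,j}\subset\fg$ be the subspace of weight $i$ for $h$ and weight $j$ for $\gamma$. Then $e\in\fg_{2,0}$, and the representation theory of $SL_2$ gives
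\begin{equation}
\label{eq:onto}
[e,\fg_{i-2,j}]=\fg_{i,j}\qquad\text{for } i\geq 1.
\end{equation}
Choose a multiple $N$ of $p$ that exceeds $|j|$ for every weight $j$ of $\gamma$ on $\fg$, and set
$$\mu(t)=h(t)^N\gamma(t).$$
Then $\mu(\zeta_1)=g$. The vector $e$ has $\mu$-weight $2N$, so $\mu$ preserves $F$.

Let $P$ be the parabolic subgroup whose Lie algebra is the sum of the $\mu$-weight spaces of weight $\ge0$. Let $V$ be the sum of those of weight $\ge2N$; it is a $P$-module containing $e$. If $0\neq\fg_{i,j}\subset V$, then $Ni+j\ge2N$, so $i\geq1$ and $\fg_{i-2,j}\subset\Lie P$. By \eqref{eq:onto} we get $[e,\Lie P]=V$. Hence the orbit map
$$\phi:P\to V,\qquad x\mapsto\Ad(x^{-1})e,$$
is a submersion at the identity, and therefore everywhere.

\emph{Step 2: the intersection of $F$ with a $P$-orbit.}
By the Bruhat decomposition, $P$ has finitely many orbits on $\cB$, and each orbit $\cO$ has a point $B$ with $\mu(\bbC^*)\subset B$. The preimage of $F\cap\cO$ under the fiber bundle $P\to\cO$, $x\mapsto xBx^{-1}$, is $\phi^{-1}(V\cap\Lie B)$. This is the preimage of a linear subspace under a submersion. So $F\cap\cO$ is a smooth variety, possibly empty.

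The automorphisms $c_t(x)=\mu(t)x\mu(t)^{-1}$ of $P$ extend continuously to $t=0$, where $c_0$ is the projection onto the centralizer $M$ of $\mu$. All the $c_t$ are homomorphisms preserving the closed subgroup $P\cap B$, so they descend to $\cO=P/(P\cap B)$. For $t\ne0$ the result is the action of $\mu(t)$. Letting $t$ run from $1$ to $0$, we obtain a deformation retraction of $\cO$ onto its fixed locus $\cO^\mu=M/(M\cap B)$. This locus is compact, being the flag variety of $M$. The subset $F\cap\cO$ is closed in $\cO$ and $\mu$-stable, so it deformation retracts onto $F^\mu\cap\cO$.

\emph{Step 3: the first inequality.}
Write $b_c$ for the total dimension of compactly supported cohomology. Poincar\'e duality and Step 2 give
$$b_c(F\cap\cO)=b(F\cap\cO)=b(F^\mu\cap\cO).$$
Order the orbits by increasing dimension, so that the union of each initial segment is closed. The long exact sequences in compactly supported cohomology then give
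$$b(F)\le\sum_\cO b_c(F\cap\cO)=\sum_\cO b(F^\mu\cap\cO)=b(F^\mu).$$
The last equality holds because the sets $F^\mu\cap\cO$ are compact and partition $F^\mu$.

\emph{Step 4: the second inequality.}
Let $X_r\subset F$ be the fixed locus of $\mu(\zeta_r)$, so that $X_1=F^\Gamma$. The element $\mu(\zeta_{r+1})$ defines an action of $\bbZ/p$ on $X_r$ with fixed locus $X_{r+1}$. So $b(X_{r+1})\le b(X_r)$ by Lemma \ref{lem:smith}. Embed $\cB$ equivariantly in the projective space of a representation of $G$. Once $p^r$ exceeds every difference of $\mu$-weights of that representation, $X_r=F^\mu$. Hence $b(F^\mu)\le b(F^\Gamma)$.
\end{proof}

\section{Induction theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:induced}, the induced module is $H^*(F^\Gamma)$. By Lemma \ref{lem:smith}, it has a filtration by $W$-submodules in which $\gr^k$ is a subquotient of the $W$-module $H^k(F)$. By Lemma \ref{lem:key},
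$$\sum_k\dim\gr^k=b(F^\Gamma)\ge b(F)=\sum_k\dim H^k(F).$$
So each of these subquotients is the whole of $H^k(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AL}]
We may assume $L\ne G$. Write $L$ as the centralizer of a cocharacter $\gamma$, and choose $K$ and $T$ to contain the image of the unit circle. For every large prime $p$, the element $g=\gamma(\exp(2\pi\sqrt{-1}/p))$ has order $p$, and the roots trivial on $g$ are the roots of $L$. So Theorem \ref{thm:main} applies to $g$, with $Z=L$.

Consider the finitely generated $W_G$-modules
$$H^*(F_{\nu,G};\bbZ)\qquad\text{and}\qquad\Ind_{W_L}^{W_G}H^*(F_{\nu,L};\bbZ).$$
For large $p$ they have no $p$-torsion, and their reductions are the two modules compared in Theorem \ref{thm:main}. Their rational characters, which take integer values, are thus congruent modulo every large prime, and so are equal. The two modules are therefore isomorphic over $\bbQ$, and we may transport the filtration by degree from the first to the second.
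\end{proof}

\begin{remark}
A reader willing to quote the vanishing of the odd cohomology of $F$, as \cite{Tre} does, can shorten the proof further. Take $\mu=\gamma$ in Lemma \ref{lem:key}, omit the rest of Steps 1--3, and use Euler characteristics:
$$b(F)=\chi(F)=\chi(F^\gamma)\le b(F^\gamma).$$
\end{remark}

\begin{remark}
Only Lemma \ref{lem:key} uses the hypothesis that $g$ lies in the identity component of the centralizer of $\nu$. For any $g$ of order $p$ commuting with $\nu$, we still obtain a filtration in which $\gr^k$ is a subquotient of $H^k(F)$, as in \cite[Remark 6.1]{Tre}. The hypothesis cannot simply be dropped. In the example of \cite[Remark 6.2]{Tre}, take $G=Sp(4)$, $p=2$, $Z=SL(2)\times SL(2)$, and $\nu$ regular unipotent in $Z$. Then $F$ is a chain of three projective lines and $F^\Gamma$ consists of two points, so $b(F)=4$ while $b(F^\Gamma)=2$.
\end{remark}

\end{document}
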